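\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Quantized characters and $q$-central measures]{Quantized Characters and $q$-Central Measures without Coherent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sato's theorem that the quantized characters of the inductive system of quantum unitary groups $U_q(N)$ are affinely homeomorphic to Gorin's $q^2$-central measures on the Gelfand--Tsetlin graph. Every infinite path defines a state, and the character attached to a measure is the average of these states. Centrality of the measure and the KMS condition for the character then become the same condition on a diagonal matrix. The proof needs no coherent systems, intertwiners, Gelfand--Tsetlin bases or Schur functions.
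\end{abstract}

\section{Introduction}
\subsection{Preface}
The character theory of $U(\infty)$ goes back to Voiculescu \cite{Voiculescu}. Through the work of Stratila--Voiculescu \cite{SV} and Vershik--Kerov \cite{VK}, a character can be viewed as a trace on an AF-algebra or as a central measure on the paths in the Gelfand--Tsetlin graph. Gorin \cite{Gorin} deformed the second picture by weighting a path by $q^{\text{volume}}$, and he expected the resulting $q$-central measures to come from a quantum group. Sato \cite{Sato} confirmed this by deforming the first picture. He equipped the Stratila--Voiculescu AF-algebra of the quantum groups $U_q(N)$ with a flow, and matched a class of its KMS states, the \emph{quantized characters}, with the $q^2$-central measures. The purpose of this paper is to reprove that result by a direct argument.

\subsection{Concept of the proof}
Each signature $\nu$ of length $N$ gives a minimal central projection $p_\nu$ of the group von Neumann algebra of $U_q(N)$. Multiplying these along a finite path $t$, we get a rank-one projection $p_t$. The $p_t$ decrease along an infinite path $\omega$, and therefore define a state $\varphi_\omega$. Thus \emph{every} probability measure $P$ on the paths gives a state $\chi_P=\int\varphi_\omega\,dP(\omega)$, with no relation between consecutive levels to be verified. On the matrix block labelled by $\nu$, this state has the density
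\[
\sum_{t\text{ ending at }\nu}P(C_t)\,p_t,\qquad\text{while the flow is implemented by}\qquad\sum_{t\text{ ending at }\nu}q^{2\vol(t)}p_t .
\]
Here $C_t$ is the cylinder set of $t$. Proportionality of these two matrices is the KMS condition, and it is also the definition of $q^2$-centrality.

\subsection{Main result and connections with other works}
We prove the following form of \cite[Theorem 3.1]{Sato}. The notation is fixed in Sections 2 and 3; see Remark \ref{R:convention} for the two conventions for $q$.

\begin{theoremA}
The map $P\mapsto\chi_P$ is an affine homeomorphism from the simplex of $q^2$-central probability measures onto the simplex of quantized characters of the inductive system of $U_q(N)$. It satisfies
\[
\chi_P(p_t)=P(C_t),\qquad \chi_P|_{C^*(U_q(N))}=\sum_{\nu\in\Sign_N}P(X_N=\nu)\,\chi_\nu .
\]
\end{theoremA}

The earlier proofs known to us pass through a third object, the coherent systems. In \cite{Sato}, intertwiners are chosen so as to obtain a branching formula for the density matrices. That formula is used to compute the coherency relation in both directions, coherent systems are identified with central measures, and the weights are found from the Gelfand--Tsetlin basis. Ueda \cite[Section 7]{Ueda1}, extending a result of Kishimoto \cite{Kishimoto}, identified locally normal KMS states with the coherent systems of an abstract Markov kernel, and he treated $U_q(\infty)$ in \cite[Section 4.4]{Ueda2}. To reach the above statement by that route, one must compute the kernel, compare quantized characters with locally normal states (cf.\ \cite[Theorem 3.1]{Sato2}), and pass from coherent systems to measures on paths. Here the coherency computations are replaced by the inequality $p_{t'}\le p_t$, and the weights come from one identity in the maximal torus.

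The ingredients have a long history. Building states from measures on a diagonal subalgebra is due to Stratila--Voiculescu \cite{SV}. For KMS states it is the mechanism of Renault's theorem on principal groupoids \cite[Section II.5]{Renault}, \cite{Renault2}; we do not use that theorem, and our path space is not locally compact. Generating the diagonal by the centers of a multiplicity-free chain is familiar from Okounkov--Vershik \cite{OV}. Sato himself evaluates $\chi$ on matrix units indexed by paths, after the correspondence has been established \cite[Section 2.5.3]{Sato}. Finally, the uniqueness of the KMS state on a matrix algebra is used in the earlier proofs as well. Our contribution is only to arrange these ideas so that the intermediate steps disappear. No result of \cite{Sato,Sato2,Ueda1,Ueda2} is assumed.

\subsection{Organization of the paper}
Section 2 proves the correspondence for a tower of matrix blocks and involves no quantum groups. Section 3 computes the density matrices of $U_q(N)$ and deduces the main theorem. Appendix A checks that the convex sets in question are simplices. Appendix B, which is not needed for the main theorem, extends the proof to general inductive systems of compact quantum groups.

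\section{General theory}
\subsection{Branching graphs and path projections}\label{S:setting}
Let $V_0=\{*\},V_1,V_2,\dots$ be countable sets. To each $v\in V_N$ we attach a nonzero finite-dimensional Hilbert space $\mathcal H_v$, with $\mathcal H_*=\mathbb C$. We call $B_v:=B(\mathcal H_v)$ a \emph{block} and denote its unit by $p_v$. Let $M_N$ be the algebra of bounded families in $\prod_{v\in V_N}B_v$, and let $K_N\subset M_N$ consist of the families vanishing at infinity. We assume that unital inclusions $M_{N-1}\subset M_N$ are given such that, for a relation $\prec$ between consecutive levels,
\begin{equation}\label{E:branch}
\mathcal H_v\cong\bigoplus_{u\prec v}\mathcal H_u\quad\text{as $M_{N-1}$-modules}\qquad(v\in V_N).
\end{equation}
The \emph{Stratila--Voiculescu AF-algebra} $\mathfrak A$ is the $C^*$-subalgebra generated by $K_0=\mathbb C1,K_1,K_2,\dots$ in the $C^*$-inductive limit $\mathfrak M:=\varinjlim M_N$.

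Let $\Omega_N$ be the set of paths $t=(*=v_0\prec v_1\prec\dots\prec v_N)$, and $\Omega(*,v)$ the finite set of those ending at $v$. Let $\Omega$ be the set of infinite paths, a closed subspace of the product of the discrete spaces $V_N$. We write $X_N(\omega)$ for the $N$th vertex of $\omega\in\Omega$, and $C_t$ for the set of infinite paths beginning with $t$. Probability measures on $\Omega$ are Borel and carry the topology of weak convergence. For $t\in\Omega_N$ as above, put
\[
p_t:=p_{v_0}p_{v_1}\cdots p_{v_N}.
\]
The factors commute, because $p_{v_n}$ is central in $M_n$.

\begin{lemma}\label{L:proj}
The $p_t$ with $t\in\Omega(*,v)$ are mutually orthogonal rank-one projections in $B_v$ with sum $p_v$. If $t'$ extends $t$, then $p_{t'}\le p_t$.
\end{lemma}
\begin{proof}
The second assertion is clear. If $t$ consists of a path $s\in\Omega(*,u)$ followed by $v$, then $p_t=p_sp_v$ acts as $p_s$ on the summand $\mathcal H_u$ in \eqref{E:branch} and as zero on the others. The first assertion follows by induction on the length.
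\end{proof}

\subsection{Quantized characters}\label{S:KMS}
Let $w$ be a strictly positive function on the finite paths, and put
\begin{equation}\label{E:F}
F_v:=\sum_{t\in\Omega(*,v)}w(t)\,p_t\in B_v,\qquad \chi_v(x):=\frac{\Tr(F_vx)}{\Tr(F_v)}\quad(x\in M_N,\ v\in V_N),
\end{equation}
where $\Tr$ is the trace on $\mathcal H_v$. We assume that the automorphisms $\tau_r\colon(x_v)_v\mapsto(F_v^{\ii r}x_vF_v^{-\ii r})_v$ of the algebras $M_N$, $r\in\mathbb R$, are compatible with the inclusions. They then define a flow $\tau$ on $\mathfrak A$.

Since $B_v$ is an ideal of $M_N$ for $v\in V_N$, the product of elements of two blocks lies in the block of higher level (in both, if the levels are equal). Hence the linear span $\mathfrak A_0$ of all the blocks is a dense $*$-subalgebra of $\mathfrak A$. It is $\tau$-invariant and consists of analytic elements, with $\tau_{-\ii}(y)=F_vyF_v^{-1}$ for $y\in B_v$. Therefore a state $\chi$ on $\mathfrak A$ is $\tau$-KMS at inverse temperature $-1$ (briefly, \emph{KMS}) if and only if
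\begin{equation}\label{E:KMS}
\chi(x\,\tau_{-\ii}(y))=\chi(yx)\qquad(x,y\in\mathfrak A_0);
\end{equation}
see \cite[Section 5.3.1]{BR}.

\begin{definition}[cf.\ \cite{Sato}]
A \emph{quantized character} is a KMS state $\chi$ on $\mathfrak A$ with $\|\chi|_{K_N}\|=1$ for every $N$. The set $\mathrm{Ch}$ of these carries the weak$^*$ topology. A probability measure $P$ on $\Omega$ is \emph{$w$-central} if, for every vertex $v$, the ratio $P(C_t)/w(t)$ is the same for all $t\in\Omega(*,v)$. The set of these is denoted by $\mathrm{Cent}$.
\end{definition}

The finite sums of the $p_v$, $v\in V_N$, form an approximate unit of $K_N$. So every state $\chi$ satisfies
\begin{equation}\label{E:norm}
\|\chi|_{K_N}\|=\sum_{t\in\Omega_N}\chi(p_t).
\end{equation}
By the \emph{density} of $\chi$ on $B_v$ we mean the element $D_v\in B_v$ such that $\chi(x)=\Tr(D_vx)$ for $x\in B_v$. As $\mathfrak A_0$ is dense, a state is determined by its densities.

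\begin{lemma}\label{L:KMS}
A state $\chi$ on $\mathfrak A$ is KMS if and only if $D_v$ is a scalar multiple of $F_v$ for every $v$.
\end{lemma}
\begin{proof}
It suffices to test \eqref{E:KMS} when each of $x,y$ lies in a block. Let $B_v\subset M_N$ be the one of higher level (either, if the levels are equal). Both products in \eqref{E:KMS} lie in $B_v$, and $p_v$ is central in $M_N$ and fixed by $\tau$. Hence they do not change when $x,y$ are replaced by $xp_v,yp_v$, and we may assume $x,y\in B_v$. Now \eqref{E:KMS} reads $\Tr(F_vyF_v^{-1}D_v\,x)=\Tr(D_vy\,x)$. This holds for all $x,y\in B_v$ exactly when $F_v^{-1}D_v$ commutes with every $y\in B_v$, that is, when it is a scalar.
\end{proof}

\subsection{Central measures and quantized characters}
\begin{lemma}\label{L:state}
There is a continuous affine map $P\mapsto\chi_P$, from all probability measures on $\Omega$ to the states on $\mathfrak A$, such that the density of $\chi_P$ on $B_v$ is
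\begin{equation}\label{E:D}
\sum_{t\in\Omega(*,v)}P(C_t)\,p_t .
\end{equation}
In particular, $\chi_P(p_t)=P(C_t)$.
\end{lemma}
\begin{proof}
For $t\in\Omega_N$ the projection $p_t$ has rank one, so $\varphi_t(x):=\Tr(p_tx)$ is a state on $M_N$ and $p_txp_t=\varphi_t(x)p_t$. If $t'$ extends $t$, compressing this identity by $p_{t'}\le p_t$ shows that $\varphi_{t'}$ extends $\varphi_t$. Thus the initial segments of a path $\omega\in\Omega$ define a state $\varphi_\omega$ on $\mathfrak M$. For $x\in M_N$, the function $\omega\mapsto\varphi_\omega(x)$ equals $\Tr(p_tx)$ on each $C_t$, $t\in\Omega_N$, so it is locally constant. By uniform approximation, it is bounded and continuous for every $x\in\mathfrak M$. Hence
\[
\chi_P(x):=\int_\Omega\varphi_\omega(x)\,dP(\omega)\qquad(x\in\mathfrak A)
\]
is a state which depends affinely and continuously on $P$. For $x\in B_v$ the integral equals $\sum_{t\in\Omega(*,v)}P(C_t)\Tr(p_tx)$.
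\end{proof}

\begin{proposition}\label{P:main}
The map $P\mapsto\chi_P$ is an affine homeomorphism from $\mathrm{Cent}$ onto $\mathrm{Ch}$, and
\begin{equation}\label{E:restr}
\chi_P|_{K_N}=\sum_{v\in V_N}P(X_N=v)\,\chi_v\qquad(P\in\mathrm{Cent}).
\end{equation}
\end{proposition}
\begin{proof}
Let $P\in\mathrm{Cent}$. Then \eqref{E:D} is a multiple of $F_v$, so $\chi_P\in\mathrm{Ch}$ by Lemma \ref{L:KMS} and \eqref{E:norm}. The trace of \eqref{E:D} is $P(X_N=v)$, which gives \eqref{E:restr} on each block and hence on $K_N$. The map is injective because $\chi_P(p_t)=P(C_t)$.

Let $\chi\in\mathrm{Ch}$. By \eqref{E:norm}, $t\mapsto\chi(p_t)$ is a probability distribution on each $\Omega_N$. For $t\in\Omega_N$, the $p_{t'}$ with $t'\in\Omega_{N+1}$ extending $t$ are mutually orthogonal subprojections of $p_t$. Therefore
\[
\sum_{t'\in\Omega_{N+1}\text{ extending }t}\chi(p_{t'})\le\chi(p_t).
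\]
Summed over $t\in\Omega_N$, both sides give $1$, so equality holds for each $t$. Kolmogorov's extension theorem now provides a probability measure $P$ on $\Omega$ with $P(C_t)=\chi(p_t)$. By Lemma \ref{L:KMS}, the density of $\chi$ on $B_v$ is $a_vF_v$ for a scalar $a_v$, whence $P(C_t)=a_vw(t)$ for $t\in\Omega(*,v)$. Thus $P$ is $w$-central and \eqref{E:D} equals $a_vF_v$, so that $\chi_P=\chi$.

It remains to show that the inverse map is continuous. The cylinder sets form a countable base, and any two are nested or disjoint. So an open set $O\subset\Omega$ is a countable disjoint union $\bigsqcup_kC_{t_k}$, and $P(O)=\sum_k\chi_P(p_{t_k})$ is a lower semicontinuous function of $\chi_P$. This suffices, since $P_\alpha\to P$ weakly if and only if $\liminf_\alpha P_\alpha(O)\ge P(O)$ for all open $O$ (the portmanteau theorem \cite[Theorem II.6.1]{Parthasarathy}).
\end{proof}

\section{The case of quantum unitary groups}
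\subsection{Quantum unitary groups}
Fix $q>0$ with $q\ne1$. Let $\Sign_N:=\{\nu\in\mathbb Z^N:\nu_1\ge\dots\ge\nu_N\}$ and $|\nu|:=\nu_1+\dots+\nu_N$. The \emph{Gelfand--Tsetlin graph} has the levels $V_N=\Sign_N$, and $\mu\prec\nu$ means $\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\mu_{N-1}\ge\nu_N$. For a path $t=(*\prec\nu^{(1)}\prec\dots\prec\nu^{(N)})$ we put
\[
\vol(t):=|\nu^{(1)}|+\dots+|\nu^{(N-1)}|.
\]
Following Gorin \cite[Section 1.2]{Gorin}, a probability measure $P$ on $\Omega$ is \emph{$q^2$-central} if $P(C_t)/q^{2\vol(t)}$ depends only on the endpoint of $t$.

The Hopf $*$-algebra $\mathcal A_N$ of $U_q(N)$ is generated, as a $*$-algebra, by the entries $u_{jk}$ of an irreducible $N$-dimensional unitary representation $u$. The restriction map $\theta_{N-1}\colon\mathcal A_N\to\mathcal A_{N-1}$ sends $u$ to $u\oplus1$. We use the following standard facts; see \cite{NYM,KS} for (U1)--(U3) and \cite[Sections 1.4 and 1.7]{NT} for (U4).
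\begin{itemize}
\item[(U1)] The irreducible unitary representations $(U_\nu,\mathcal H_\nu)$ are labelled by $\nu\in\Sign_N$. The restriction of $U_\nu$ to $U_q(N-1)$ is $\bigoplus_{\mu\prec\nu}U_\mu$.
\item[(U2)] For $\zeta\in\mathbb T$ there is a $*$-character $c_N(\zeta)$ of $\mathcal A_N$ with $u_{jk}\mapsto\delta_{jk}\zeta$, and $(\mathrm{id}\otimes c_N(\zeta))(U_\nu)=\zeta^{|\nu|}1$.
\item[(U3)] The antipode satisfies $S^2(u_{jk})=q^{2(k-j)}u_{jk}$. This fixes our convention for $q$, which is $q^{-1}$ in the notation of \cite{NYM,KS}.
\item[(U4)] Each irreducible unitary representation $U$ has a \emph{density matrix} $F_U$. It is the unique positive invertible operator with $(F_U\otimes1)U(F_U^{-1}\otimes1)=(\mathrm{id}\otimes S^2)(U)$ and $\Tr(F_U)=\Tr(F_U^{-1})$. For $r\in\mathbb R$, the Woronowicz functional $f_{\ii r}$ defined by $(\mathrm{id}\otimes f_{\ii r})(U)=F_U^{\ii r}$ is a $*$-character of $\mathcal A_N$.
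\end{itemize}

The convolution algebra $\mathcal A_N^*$ is identified with $\prod_{\nu\in\Sign_N}B(\mathcal H_\nu)$ by $f\mapsto((\mathrm{id}\otimes f)(U_\nu))_\nu$; see \cite[Section 1.6]{NT}. By definition, $W^*(U_q(N))=M_N$ and $C^*(U_q(N))=K_N$, and the inclusion $M_{N-1}\subset M_N$ is $f\mapsto f\circ\theta_{N-1}$. By (U1), we are in the setting of Section \ref{S:setting}. The flow in \cite{Sato} is the dual of the scaling group $a\mapsto f_{-\ii r}*a*f_{\ii r}$ of $\mathcal A_N$, namely $\mathrm{Ad}f_{\ii r}$ on $M_N$. The \emph{quantized characters of the inductive system of $U_q(N)$} are the KMS states on $\mathfrak A$ for this flow whose restriction to every $K_N$ has norm $1$.

\subsection{Main theorem}
We only have to bring this flow into the form of Section \ref{S:KMS}. The next formula is \cite[(3.2)]{Sato}; our derivation uses no basis of $\mathcal H_\nu$.

\begin{lemma}\label{L:F}
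The flows $\mathrm{Ad}f_{\ii r}$ are compatible with the inclusions $M_{N-1}\subset M_N$, and for $\nu\in\Sign_N$,
\[
F_{U_\nu}=q^{-(N-1)|\nu|}\sum_{t\in\Omega(*,\nu)}q^{2\vol(t)}p_t .
\]
\end{lemma}
\begin{proof}
By (U3) and (U4), $F_u=\mathrm{diag}(q^{N+1-2j})_{j=1}^N$. For $n\le N$, the element $c_n(\zeta)\in M_n\subset M_N$ is the $*$-character of $\mathcal A_N$ sending $u$ to $\mathrm{diag}(\zeta,\dots,\zeta,1,\dots,1)$, with $n$ entries $\zeta$. We claim that
\begin{equation}\label{E:torus}
f_{\ii r}=c_1(q^{2\ii r})\cdots c_{N-1}(q^{2\ii r})\,c_N(q^{-(N-1)\ii r})\quad\text{in }M_N.
\end{equation}
Indeed, both sides are $*$-characters of $\mathcal A_N$, and they agree on $u$ because $N+1-2j=2(N-j)-(N-1)$.

By (U2), $c_n(\zeta)$ is central in $M_n$. So \eqref{E:torus} shows that the flows on $M_N$ and on $M_{N-1}$ are both implemented by $c_1(q^{2\ii r})\cdots c_{N-1}(q^{2\ii r})$, and hence are compatible. Moreover, if $t\in\Omega(*,\nu)$ has the vertices $\nu^{(n)}$, then $c_n(\zeta)p_t=\zeta^{|\nu^{(n)}|}p_t$, since $p_t\le p_{\nu^{(n)}}$. Multiplying \eqref{E:torus} by $p_t$, we obtain
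\[
F_{U_\nu}^{\ii r}\,p_t=q^{\ii r(2\vol(t)-(N-1)|\nu|)}p_t\qquad(r\in\mathbb R).
\]
The formula follows, as these $p_t$ sum to $p_\nu$.
\end{proof}

\begin{theorem}\label{T:main}
The map $P\mapsto\chi_P$ is an affine homeomorphism from the simplex of $q^2$-central probability measures on the paths in the Gelfand--Tsetlin graph onto the simplex of quantized characters of the inductive system of $U_q(N)$. Its inverse is given by $P(C_t)=\chi(p_t)$, and it is determined by
\[
\chi_P|_{C^*(U_q(N))}=\sum_{\nu\in\Sign_N}P(X_N=\nu)\,\chi_\nu,\qquad\chi_\nu=\frac{\Tr(F_{U_\nu}\,\cdot\,)}{\Tr(F_{U_\nu})}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{L:F}, Proposition \ref{P:main} applies with $w(t)=q^{2\vol(t)-(N-1)|\nu|}$ for $t\in\Omega(*,\nu)$, $\nu\in\Sign_N$. The factor $q^{-(N-1)|\nu|}$ depends only on the endpoint, so $w$-central means $q^2$-central. That the two convex sets are simplices is shown in Appendix A.
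\end{proof}

\begin{remark}\label{R:convention}
Convention (U3) is the one that produces the density matrices of \cite{Sato}. The usual commutation relations, which are those displayed in \cite[Section 3.1]{Sato}, give (U3) with $q^{-1}$ in place of $q$; this change of parameter was noted by Ueda \cite[Section 6]{Ueda3}. Our proof covers both cases, since it never uses $q<1$. For the usual relations it yields $q^{-2}$-central measures. The involution $\nu\mapsto(-\nu_N,\dots,-\nu_1)$ is an automorphism of the graph that changes the sign of $\vol$, so it exchanges $q^{-2}$-central and $q^2$-central measures (cf.\ \cite[Section 1.2]{Gorin}). Hence Theorem \ref{T:main} holds verbatim for those relations too, once the irreducible representations are relabelled by this involution.
\end{remark}

\appendix
\section{The simplex property}
We check that every $\chi\in\mathrm{Ch}$ is the barycenter of a unique probability measure on the extreme points of $\mathrm{Ch}$. By Proposition \ref{P:main}, the same then holds for $\mathrm{Cent}$. The argument is the standard one, as in \cite[Section 2.4]{Sato}.

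The set $\Sigma$ of all KMS states on the unital algebra $\mathfrak A$ is a compact Choquet simplex \cite[Theorem 5.3.30]{BR}, and it is metrizable because $\mathfrak A$ is separable. So $\chi$ is the barycenter of a unique probability measure $m$ on $\mathrm{ex}(\Sigma)$. By \eqref{E:norm}, $\mathrm{Ch}$ is the set where all the affine Borel functions $g_N(\psi):=\sum_{t\in\Omega_N}\psi(p_t)\le1$ equal $1$. Thus $\mathrm{Ch}$ is a Borel face of $\Sigma$, and $\mathrm{ex}(\mathrm{Ch})=\mathrm{Ch}\cap\mathrm{ex}(\Sigma)$. Monotone convergence gives $\int g_N\,dm=g_N(\chi)=1$ for every $N$, so $m$ is concentrated on $\mathrm{ex}(\mathrm{Ch})$.

\section{Branching with multiplicities}
Sato's correspondence \cite[Section 2.5.2]{Sato} holds for any inductive system of compact quantum groups with countable duals, and the proof above gives this as well. The flows are again compatible with the inclusions \cite[Lemma 2.9]{Tomatsu}, but $\mathcal H_u$ may now occur in $\mathcal H_v$ with multiplicity $m>1$. In that case $u$ and $v$ are joined by $m$ edges, and paths are sequences of edges.

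On the isotypic component $\mathcal H_u\otimes\mathbb C^m\subset\mathcal H_v$, the powers $F_v^{\ii r}$ and $F_u^{\ii r}\otimes1$ of the density matrices induce the same flow on $B_u\otimes1$. Hence $F_v=F_u\otimes W$ there, for a positive invertible $W$. As in \cite[Section 2.3]{Sato}, write $W=\sum_ew(e)\,\pi_e$, where the $\pi_e$ are mutually orthogonal rank-one projections indexed by the $m$ edges. Starting from the empty path, with projection $1$ and weight $1$, define
\[
p_{(t,e)}:=p_t\otimes\pi_e,\qquad w(t,e):=w(t)\,w(e).
\]
By induction, these satisfy Lemma \ref{L:proj} and the formula for $F_v$ in \eqref{E:F}. Multiplicity-freeness was used nowhere else, so Proposition \ref{P:main} holds with the same proof.

\end{document}
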